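\documentclass[11pt,reqno]{amsart}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm,mathtools,enumerate}
\usepackage[margin=1.2in]{geometry}
\usepackage{hyperref}
\allowdisplaybreaks
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb{R}}
\newcommand{\ut}{u^\theta}
\newcommand{\ur}{u^r}
\newcommand{\uz}{u^z}
\newcommand{\eps}{\varepsilon}
\newcommand{\pr}{\partial_r}
\newcommand{\pz}{\partial_z}
\newcommand{\Lp}{\mathcal L_+}
\newcommand{\Lm}{\mathcal L_-}
\newcommand{\cU}{\mathcal U}
\newcommand{\cT}{\mathcal T}
\newcommand{\cR}{\mathcal R}
\newcommand{\tn}[1]{\left|\!\left|\!\left|\,#1\,\right|\!\right|\!\right|}

\title[Double-logarithmic criteria for the axisymmetric NSE]{Double-logarithmic regularity criteria for\\ the axisymmetric Navier--Stokes equations}
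\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
An axisymmetric Navier--Stokes flow in $\R^3$ is regular if its circulation $\Gamma=r\ut$ is bounded near the axis by a small multiple of $(\log r^{-1})^{-k}$. Palasek proved this for $k=5/4$, and Li, Liu, and Zhang for $k=1/4$. We prove a scale-invariant criterion which contains the latter result and shows that the remaining power of the logarithm is needed only if $\Gamma$ oscillates across many radial scales. Every $k>0$ is admissible under a bound on this oscillation which is automatic for $k>1/4$. If $\Gamma^2$ is nondecreasing in $r$, then $|\Gamma|\leq c(\log\log r^{-1})^{-3/2}$ suffices. In the criterion on radial integrals of $\Gamma^2$, the known loss of $(\log r^{-1})^{3/2}$ is reduced to a power of $\log\log r^{-1}$. We also obtain global regularity when $\|\Gamma_0\|_{L^\infty}^4\log(2+\|u_0\|_{\dot H^{1/2}})$ is below an absolute constant, which answers the question of whether a small-swirl condition can be given in critical norms alone. For a pointwise bound with no other hypothesis, we do not lower the exponent $1/4$.
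\end{abstract}

\maketitle

\section{Introduction}

Let $u=\ur e_r+\ut e_\theta+\uz e_z$ be an axisymmetric solution in $\R^3$ of
\begin{align}\label{eq:nse}
\partial_tu-\Delta u+u\cdot\nabla u+\nabla p=0,\qquad\operatorname{div}u=0.
\end{align}
Write $D_t\coloneqq\partial_t+\ur\pr+\uz\pz$ and $\mathcal L_\pm\coloneqq\Delta\pm\frac2r\pr$. The circulation $\Gamma\coloneqq r\ut$ and the quotient $\Omega\coloneqq\omega^\theta/r$ determine the flow, and they evolve by
\begin{align}\label{eq:ns}
(D_t-\Lm)\Gamma=0,\qquad(D_t-\Lp)\Omega=\frac{\pz(\Gamma^2)}{r^4}.
\end{align}
Solutions with $\Gamma=0$ are globally regular \cite{Lad68,UY68}. In general, the first equation gives \cite{CL02}
\begin{align*}
\|\Gamma(t)\|_{L^\infty}\leq M\coloneqq\|\Gamma_0\|_{L^\infty}.
\end{align*}
Although $M$ is unchanged by the scaling of \eqref{eq:nse}, it is not known whether this bound prevents blow-up, even if $M$ is smaller than an absolute constant.

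\subsection{Known axisymmetric criteria}
Throughout, $\ell\coloneqq\log\frac1r$. After Chen, Fang, and Zhang \cite{CFZ17} proved that H\"older decay of $\Gamma$ at the axis implies regularity, attention turned to the condition
\begin{align}\label{eq:logk}
|\Gamma(t,r,z)|\leq c\,\ell^{-k}.
\end{align}
It was shown to suffice for $k=2$ by Lei and Zhang \cite{LZ17}, for $k=\frac32$ by Wei \cite{W16}, and for $k=\frac54$ by Palasek \cite{P26}; see also Zhou \cite{Zho26}. The best exponent known to us is $k=\frac14$, with a small absolute $c$, obtained by Li, Liu, and Zhang \cite{LLZ26}.

A second group of criteria concerns radial integrals of $\Gamma$, as in \cite[Remark~1.4]{P26}. Y.~Zhang \cite{YZ26} proved regularity when
\begin{align}\label{eq:annuli}
\sup_{t,z}\ \sup_{R\leq r_0}\int_{r_0R}^R\Gamma^2\,\frac{dr}r\leq c\Big(\log\frac1{r_0}\Big)^{-3/2}
\end{align}
for some sufficiently small $r_0$.

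Finally, the solution is global when $M$ is small compared with other norms of the data. In \cite{LZ17,W16,P26} the threshold combines a subcritical norm with a supercritical one, and \cite[Remark~1.3]{P26} records as open the problem of using critical norms only. Related results are the theorem of Liu \cite{Liu22} in critical spaces and the local small-swirl criterion of Lei and Ren \cite{LR24}.

\subsection{Main theorems}
We measure the radial oscillation of $\Gamma$ by its distance from the mean
\begin{align*}
\overline\Gamma(t,r,z)\coloneqq\frac1r\int_0^r\Gamma(t,s,z)\,ds.
\end{align*}

\begin{theorem}\label{thm:main}
Let $u_0\in H^2(\R^3)$ be axisymmetric and divergence-free, with $M<\infty$, and let $u\in C([0,T_*);H^2)$ be the maximal strong solution. Suppose that one of the following conditions holds for all $0<r\leq\delta_0$, $z\in\R$, and $t\in(0,T_*)$, where $\delta_0\in(0,\frac1{16})$ is arbitrary and $c_*>0$ is an absolute constant.
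\begin{enumerate}[\upshape(i)]
\item For some fixed $k>0$, $m<2k$, and $\Lambda<\infty$,
\begin{align*}
|\Gamma(t,r,z)|\leq\Lambda\ell^{-k}\qquad\text{and}\qquad\int_{r^2}^r|\Gamma-\overline\Gamma|^2(t,s,z)\,\frac{ds}s\leq\Lambda\ell^m.
\end{align*}
\item $|\Gamma(t,r,z)|\leq c_*(\log\ell)^{-3/2}$ and $\pr(\Gamma^2)(t,r,z)\geq0$.
\item $\displaystyle M^2\int_{r^2}^r\Gamma^2(t,s,z)\,\frac{ds}s\leq c_*(\log\ell)^{-6}$.
\end{enumerate}
Then $T_*=\infty$.
\end{theorem}

In (i), the first inequality implies the second with $m=1-2k$ and a larger $\Lambda$, so the second is no restriction when $k>\frac14$. For any $k>0$, it also follows from a bound, of any size, on the critical quantity $\int_0^{\delta_0}|\omega^z|\,r\,dr$; see \eqref{eq:BV}. The sign condition in (ii) is Rayleigh's condition for centrifugal stability. Condition (iii) requires no pointwise decay, and it replaces the factor $\ell^{-3/2}$ in \eqref{eq:annuli} by a power of $\log\ell$.

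All three cases come from one quantitative statement. For a function $\phi$ on a compact interval $I\subset(0,\infty)$, let
\begin{align*}
\|\phi\|_I\coloneqq\inf_{\psi\in C^1(I)}\Big\{\sup_I|\psi|+\Big(\int_I\big(|\phi-\psi|^2+|r\psi'|^2\big)\frac{dr}r\Big)^{1/2}\Big\}.
\end{align*}
Since $r\pr\overline\Gamma=\Gamma-\overline\Gamma$, the choices $\psi=0$ and $\psi=\overline\Gamma$ give, at each $(t,z)$,
\begin{align}\label{eq:norms}
\|\Gamma\|_I\leq\Big(\int_I\Gamma^2\frac{dr}r\Big)^{1/2},\qquad\|\Gamma\|_I\leq\sup_I|\overline\Gamma|+\Big(2\int_I|\Gamma-\overline\Gamma|^2\frac{dr}r\Big)^{1/2}.
\end{align}
Lebesgue norms $\|\cdot\|_p$ are taken with respect to $dx\coloneqq r\,dr\,dz$.

\begin{theorem}\label{thm:quant}
There are absolute constants $c_0,C_0>0$ for which the following holds. Let $u$ be a maximal strong solution with data as in Theorem~\ref{thm:main}. Let $T\leq T_*$ be finite, let $0<r_0\leq\sqrt T$, and let
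\begin{align}\label{eq:S}
S\geq C_0\log(2+M+\cR),\qquad\text{where}\quad\cR\coloneqq\frac1{r_0}\int_{T-r_0^2}^T\|\nabla u\|_2^2\,dt.
\end{align}
Suppose that $\eps,\Sigma>0$ satisfy
\begin{align}\label{eq:hyp}
\sup_{r\leq r_0}|\Gamma(t,r,z)|\leq\eps,\qquad\|\Gamma(t,\cdot,z)\|_{[e^{-S}r_0,\,r_0]}\leq\Sigma
\end{align}
for all $t\in(T-r_0^2,T)$ and $z\in\R$, and that
\begin{align}\label{eq:small}
\eps\,\Sigma\,\log^3(2+\eps^4S)\leq c_0.
\end{align}
Then $T<T_*$.
\end{theorem}

By \eqref{eq:norms}, one may always take $\Sigma=\eps\sqrt S$, and \eqref{eq:small} then asks that $\eps^4S$ be small. The energy equality allows $S\sim\log r_0^{-1}$ as $r_0\to0$, so this special case gives \cite[Theorem~1.1]{LLZ26}, including its endpoint $k=\frac14$. The gain occurs when $\Sigma\ll\eps\sqrt S$. Moreover, the data enter \eqref{eq:S} only through $M$ and $\cR$, which leads to a criterion in critical norms.

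\begin{theorem}\label{thm:data}
Let $u_0$ be as in Theorem~\ref{thm:main}. If
\begin{align*}
\|\Gamma_0\|_{L^\infty}\leq c_*\big(\log(2+\|u_0\|_{\dot H^{1/2}})\big)^{-1/4}
\end{align*}
for a sufficiently small absolute constant $c_*>0$, then $T_*=\infty$.
\end{theorem}

\begin{remark}
Suppose only that $|\Gamma|\leq\Lambda\ell^{-k}$ near the axis for some $k>0$, and that $T_*<\infty$. Theorem~\ref{thm:quant}, with $T=T_*$ and $\Sigma=\eps\sqrt S$, then forces $\cR\geq\exp\big(c\Lambda^{-4}(\log r_0^{-1})^{4k}\big)$ for all small $r_0$. Thus the dissipation near such a singularity would exceed the self-similar rate by more than any power of the logarithm.
\end{remark}

\subsection{Idea of the proof}\label{sec:strategy}
Let $J\coloneqq\omega^r/r=-r^{-2}\pz\Gamma$ and $U\coloneqq\ur/r$. In the energy estimates for $\Omega$ and $J$ in \cite{P26}, the source in the equation for $\Omega$ has the coefficient $\eps S^2$, because Hardy's inequality with weight $r^{-2}$ fails. The stretching term in the equation for $J$ has the coefficient $\eps\sqrt S$. Regularity follows when the product of the two is small.

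Our framework is that of \cite[Part~I]{LLZ26}. On each line $\{r=\text{const}\}$, one subtracts from $\Omega$ its best approximation of the form $r^{-2}\pz w$ with $|w|\leq a$, and tests the equation with the remainder. The circulation is treated by an obstacle problem, and the resulting inequalities are summed over a range of \emph{widths} $a$. The remainders obey Hardy inequalities with no loss. However, they do not commute with the transport, and the error has the coefficient $a\sqrt S$. In \cite{LLZ26} the largest width is comparable to $\eps^2$. With that choice, the transport error and the stretching term each require $\eps^2\sqrt S\ll1$.

We remove these two restrictions separately. First, we begin with a width much smaller than $S^{-1/2}$, however large $\eps^2$ is in comparison. This makes the transport error negligible. The omitted widths are recovered by comparing the radii $r$ and $e^{-CL}r$ (Lemma~\ref{lem:shift}), where
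\begin{align*}
L\sim\log(2+\eps^4S).
\end{align*}
The source then has the coefficient $\eps L^2$. This is the old bound with $S$ replaced by its logarithm.

Second, the same comparison gives a Hardy inequality, with constant $L$, for the remainder of $J$ itself. We may therefore move a radial derivative in the stretching term onto the slowly varying part of $\Gamma$. The coefficient of this term becomes $\Sigma L$, and the product of the two coefficients is the left side of \eqref{eq:small}.

The statement one would most like to have is that an absolute bound $|\Gamma|\leq c$ near the axis implies regularity. We have not proved this, and we have not shown that \eqref{eq:logk} alone suffices for any $k<\frac14$. The obstruction to the latter is now the single integral \eqref{eq:main-stretch}. If $\Gamma$ oscillates by $\eps$ on each of $S$ dyadic annuli, the same function $\pz U$ acts on all of them, and we see no way to improve on the resulting factor $\sqrt S$.

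Section~\ref{sec:prelim} contains facts about $U$ and about the axial projections. The Hardy and trace inequalities are in \S\ref{sec:ineq}, the nonlinear terms are estimated in \S\ref{sec:terms}, and the theorems are proved in \S\ref{sec:proof}.

\section{Preliminaries}\label{sec:prelim}

All scalar functions are axisymmetric, and $\lesssim$ hides absolute constants. The pairing $\langle\cdot,\cdot\rangle$ is that of $L^2_z=L^2(\R)$, and $f(r)$ denotes the function $f(r,\cdot)$. We write $\mathcal M$ for the maximal function in $z$, and
\begin{align*}
\{\phi,\psi\}\coloneqq\pr\phi\,\pz\psi-\pz\phi\,\pr\psi.
\end{align*}
On compact subintervals of $(0,T_*)$, the functions $u$, $U$, $\Omega$, $J$, and $\ut/r$ are smooth in time with values in every $H^n(\R^3)$. We will often use
\begin{align}\label{eq:pointwise}
|U|+\frac{|\Gamma|}{r^2}+\frac{|\nabla\Gamma|}r+r|\Omega|\lesssim|\nabla u|,\qquad\|\Omega\|_2+\|J\|_2\lesssim\|\nabla^2u\|_2.
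\end{align}

\subsection{The radial velocity}
The operator $\Lp$ is the Laplacian of $\R^4\times\R$ acting on functions of $(r,z)$. Put $\cU\coloneqq\pz\Lp^{-1}$, so that $U=\cU\Omega$. If $f,rf,\pz f\in L^2$, then
\begin{align}\label{eq:elliptic}
\|\cU f\|_2\leq\|rf\|_2,\qquad\|\nabla\cU f\|_2\lesssim\|f\|_2,\qquad\|r^{-1}\pr\cU f\|_2+\|\nabla^2\cU f\|_2\lesssim\|\pz f\|_2.
\end{align}
The last two bounds are \cite[Lemma~2.1]{W16}, in the form given in \cite[Lemma~2.1]{LLZ26}. The first follows from $\|\nabla\cU f\|_{L^2(\R^5)}\leq\|f\|_{L^2(\R^5)}$ and Hardy's inequality in $\R^4$.

\begin{lemma}\label{lem:primitive}
Let $q=r^{-2}\pz h$, where $|h|\leq m$ and $q,rq,\pz q\in L^2$. Then $\|rq\|_4^2\leq3m\|\pz q\|_2$, and
\begin{align*}
|\cU q|\lesssim\frac m{r^2}+Z\qquad\text{with}\quad\|Z\|_4^2\lesssim m\|\pz q\|_2.
\end{align*}
\end{lemma}
\begin{proof}
The first claim is the inequality $\int(\pz h)^4dz\leq9m^2\int(\pz^2h)^2dz$, integrated in $r$. For the second, let $\phi_s$ be an even mollifier in $z$ at scale $s$. Then $|\phi_s*q|\lesssim m/(sr^2)$. The kernel of $\cU$ on $\R^5$ is $O(|x|^{-4})$, and its integral in $z$ is $O(|x'|^{-3})$, where $x'\in\R^4$. Since $|x'|^{-3}*|x'|^{-2}=C|x'|^{-1}$ in $\R^4$, we get $|\phi_s*\cU q|\lesssim m/(sr)$. By Taylor's formula,
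\begin{align*}
|\cU q|\lesssim\frac m{sr}+s^2\mathcal M(\pz^2\cU q)\qquad\text{for every }s>0.
\end{align*}
Take $s=\min\{r,(m/\mathcal M(\pz^2\cU q))^{1/4}\}$ and $Z=(m\,\mathcal M(\pz^2\cU q))^{1/2}$, and use \eqref{eq:elliptic}.
\end{proof}

The next continuation criterion uses the quantity $\ut/\sqrt r$ from \cite{LZ17}.

\begin{lemma}\label{lem:cont}
Let $0<t_0<T\leq T_*$ with $T<\infty$. If $|U|\leq\frac1{4r^2}+Z$ on $(t_0,T)$ for some $Z\in L^4((t_0,T)\times\R^3)$, then $T<T_*$.
\end{lemma}
\begin{proof}
The function $v=\ut/\sqrt r$ solves $(D_t-\Delta-\frac1r\pr+\frac3{4r^2})v=-\frac32Uv$ and vanishes on the axis. Hence
\begin{align*}
\frac14\frac d{dt}\|v\|_4^4+\frac34\|\nabla v^2\|_2^2+\frac38\int\frac{v^4}{r^2}dx\leq\frac32\int Zv^4dx\lesssim\|Z\|_4\|v^2\|_2^{5/4}\|\nabla v^2\|_2^{3/4}.
\end{align*}
As $\|Z\|_4^{8/5}$ is integrable in time, Young's and Gr\"onwall's inequalities show that $\int v^4r^{-2}dx=\|\Gamma^2/r^4\|_2^2$ is integrable on $(t_0,T)$. By \eqref{eq:ns}, $\frac d{dt}\|\Omega\|_2^2\leq\|\Gamma^2/r^4\|_2^2$. Thus $\Omega$ is bounded in $L^2$ up to time $T$, and this implies that the solution continues past $T$ \cite[Lemma~3.1]{CFZ17}.
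\end{proof}

\subsection{Axial projections}\label{sec:proj}
For constant width, the construction below is the one-dimensional regularization of Rudin, Osher, and Fatemi \cite{ROF92}. Its use in this problem, and the constant-width cases of Lemmas~\ref{lem:1d} and~\ref{lem:energy}, are due to \cite[\S3]{LLZ26}. We give proofs which also cover variable width.

Let $f\in H^1\cap W^{1,\infty}(\R)$, and let $\alpha$ be a function on $\R$ with $0<\inf\alpha\leq\sup\alpha<\infty$ and $\alpha''\in L^2\cap L^\infty$. The set $\{w'\in L^2:|w|\leq\alpha\}$ is closed and convex in $L^2(\R)$. Let $w'$ be its point nearest to $f$, normalized by $\sup(w-\alpha)=0$, and define $P_\alpha f\coloneqq f-w'$.

\begin{lemma}\label{lem:1d}
Let $g=P_\alpha f$. Then $\|g\|_{L^2}\leq\|f\|_{L^2}$ and $\int\alpha|g'|\leq\|f\|_{L^2}^2$. Almost everywhere, $|g'|\leq|f'|+|\alpha''|$ and
\begin{align}\label{eq:contact}
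wg'=-\alpha|g'|,\qquad w'g'=-\alpha'|g'|,\qquad w''g'=-\alpha''|g'|.
\end{align}
If $g_1=P_{\alpha_1}f_1=f_1-w_1'$ for another such pair $(f_1,\alpha_1)$, then
\begin{align}\label{eq:convex}
\frac12\|g_1\|_{L^2}^2-\frac12\|g\|_{L^2}^2\geq\frac12\|g_1-g\|_{L^2}^2+\langle g,f_1-f\rangle-\int(\alpha_1-\alpha)|g'|.
\end{align}
If $f_1=f$ and $\alpha_1<\alpha$ are constants, then
\begin{align}\label{eq:nested}
w_1g'=-\alpha_1|g'|.
\end{align}
\end{lemma}
\begin{proof}
Varying $w$ shows that $g'\geq0$ on the open set $\{w<\alpha\}$ and $g'\leq0$ on $\{w>-\alpha\}$, in the sense of distributions. On the first set, $y=w+\alpha\geq0$ satisfies $y''=f'+\alpha''-g'\leq C$, and $y''\geq-C$ wherever $y>0$. So $y+Cz^2/2$ has a local supporting line at every point, including the zeros of $y$, and is locally convex. Thus $y''$ is bounded, and $y'=y''=0$ almost everywhere on $\{y=0\}$. The same applies to $\alpha-w$ on the second set. This proves \eqref{eq:contact} and the bound on $g'$.

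Since $g\in H^1$ tends to zero at infinity, we may integrate by parts against bounded functions. This gives $\langle g,f-g\rangle=\int\alpha|g'|\geq0$, and the two integral bounds follow. It also gives
\begin{align*}
\langle g,w'-w_1'\rangle=\int g'(w_1-w)\geq-\int(\alpha_1-\alpha)|g'|,
\end{align*}
which is \eqref{eq:convex} after expanding the square. The same computation shows that any decomposition $f=g+w'$ with $g\in H^1$, $|w|\leq\alpha$, and $wg'=-\alpha|g'|$ is the minimizing one.

For \eqref{eq:nested}, let $g_2=P_{\alpha-\alpha_1}g_1=g_1-w_2'$. By the third relation in \eqref{eq:contact}, $g_2'=g_1'$ wherever $g_2'\neq0$. Hence $w_1g_2'=-\alpha_1|g_2'|$ and $(w_1+w_2)g_2'=-\alpha|g_2'|$. So $g_2=g$.
\end{proof}

We apply this on each axial line. Fix a compact time interval, and let $f$ and $\alpha^\circ$ be smooth in time with values in every $H^n(\R^3)$, with $\alpha^\circ=0$ for $r\geq1$. Let $\alpha$ be the sum of a positive constant and $r^4\alpha^\circ$, and assume $\inf\alpha>0$. The \emph{remainder of $f$ at width $\alpha$} is
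\begin{align*}
g\coloneqq r^{-2}P_\alpha(r^2f)=f-r^{-2}\pz w,\qquad|w|\leq\alpha.
\end{align*}

\begin{lemma}\label{lem:energy}
We have $g\in C_tL^2\cap L^2_tH^1$, with bounds depending only on norms of $f$ and $\alpha^\circ$. After integration over any time interval,
\begin{align*}
\frac12\frac d{dt}\|g\|_2^2+\|\nabla g\|_2^2&\leq\int g\,(D_t-\Lp)f\,dx-\int\big((D_t-\Lm)\alpha\big)|\pz g|\frac{dx}{r^2}\\
&\quad+\iint U\big(\pz w\,\pr g+\pr\alpha\,|\pz g|\big)dr\,dz.
\end{align*}
\end{lemma}
\begin{proof}
Put $\tilde f=r^2f$, $\tilde g=r^2g$, and $\mathcal H(t,r)=\frac12\|\tilde g\|_{L^2_z}^2$. Use \eqref{eq:convex} for two values of $(t,r)$, in both orders. It shows that $\tilde g$ is continuous with values in $L^2_z$, that $\mathcal H$ is locally Lipschitz in $r>0$ and $t$, and that almost everywhere
\begin{align*}
\partial\mathcal H=\langle\tilde g,\partial\tilde f\rangle-\int\partial\alpha\,|\pz\tilde g|\,dz\qquad\text{for }\partial\in\{\partial_t,\pr\}.
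\end{align*}
Next, add the two instances of \eqref{eq:convex} which compare $r$ with $r\pm h$, divide by $h^2$, and integrate against a nonnegative test function. The difference quotients of $\tilde g$ are then bounded in $L^2$ locally in $(t,r)$. Letting $h\to0$, we find in the sense of distributions
\begin{align*}
\pr^2\mathcal H\geq\|\pr\tilde g\|_{L^2_z}^2+\langle\tilde g,\pr^2\tilde f\rangle-\int\pr^2\alpha\,|\pz\tilde g|\,dz.
\end{align*}
By \eqref{eq:contact}, we also have $0=\|\pz\tilde g\|_{L^2_z}^2+\langle\tilde g,\pz^2\tilde f\rangle-\int\pz^2\alpha\,|\pz\tilde g|\,dz$. Together these give
\begin{align*}
\Big(\partial_t-\pr^2+\frac1r\pr\Big)\mathcal H+\|\nabla\tilde g\|_{L^2_z}^2\leq\langle\tilde g,(\partial_t-\Lm)\tilde f\rangle-\int\big((\partial_t-\Lm)\alpha\big)|\pz\tilde g|\,dz.
\end{align*}
Substitute $\mathcal H=r^4E$, where $E=\frac12\|g\|_{L^2_z}^2$, and use $\Lm(r^2f)=r^2\Lp f$. The result is
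\begin{align}\label{eq:slice}
\Big(\partial_t-\pr^2-\frac3r\pr\Big)E+\|\nabla g\|_{L^2_z}^2\leq\langle g,(\partial_t-\Lp)f\rangle-\frac1{r^2}\int\big((\partial_t-\Lm)\alpha\big)|\pz g|\,dz.
\end{align}

Let $\rho=\log r$, and let $\phi\in C_c^\infty(\R)$ equal $1$ near $0$ and be monotone on each half-line. Integrate \eqref{eq:slice} against $\phi(\rho/n)\,r\,dr$. The radial derivatives of $E$, moved to the right side, contribute
\begin{align*}
\int E\,\big(n^{-2}\phi''(\rho/n)-2n^{-1}\phi'(\rho/n)\big)\,d\rho.
\end{align*}
Since $E$ is nonnegative, bounded, and integrable over $\rho>0$, the upper limit of this as $n\to\infty$ is at most zero. The right side of \eqref{eq:slice} is integrable, because $|\pz g|\leq|\pz f|+r^{-2}|\pz^2\alpha|$ and $r^{-2}(\partial_t-\Lm)\alpha\in L^2$. This proves the asserted bounds. Finally, incompressibility gives
\begin{align*}
-\int g\,(\ur\pr+\uz\pz)f\,dx=\int(f-g)(\ur\pr+\uz\pz)g\,dx,
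\end{align*}
and $(f-g)\pz g=-r^{-2}\pz\alpha\,|\pz g|$ by \eqref{eq:contact}. Rearranging yields the inequality.
\end{proof}

The last integral in Lemma~\ref{lem:energy} has a second form, in which the derivatives fall on the velocity.

\begin{lemma}\label{lem:identity}
At a fixed time, let $g\in H^1$, and let $w$ be measurable with $|w|\leq\alpha$ and $w\,\pz g=-\alpha|\pz g|$. Assume that $\pz w$ is bounded on compact ranges of $r>0$. If $\phi\in H^1$ is supported in such a range, then
\begin{align*}
\iint\phi\big(\pz w\,\pr g+\pr\alpha\,|\pz g|\big)dr\,dz=\iint w\,\{\phi,g\}\,dr\,dz.
\end{align*}
\end{lemma}
\begin{proof}
By linearity and density, take $0\leq\phi\in C_c^\infty(\{r>0\})$. With $\delta_h$ the difference quotient in $r$,
\begin{align*}
\iint\phi\,\pz w\,\delta_{-h}g\,dr\,dz=\iint\Big(w\,\big(\delta_h\phi\,\pz g-\pz\phi\,\delta_{-h}g\big)+\phi(r+h,z)\,\delta_hw\,\pz g\Big)dr\,dz.
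\end{align*}
The hypotheses give $\delta_hw\,\pz g\geq-\delta_h\alpha\,|\pz g|$ for $h>0$, and the reverse for $h<0$. The two one-sided limits in $h$ prove the identity.
\end{proof}

\section{Hardy and trace inequalities}\label{sec:ineq}

We now adopt the hypotheses of Theorem~\ref{thm:quant}. After rescaling and translating time, $r_0=T=1$. Let $K\coloneqq2+M+\cR$. By the maximum principle we may assume $\eps\leq K$, and we have $S\geq\log K$ and $S\geq1$.

Fix a smooth $\zeta(r)\in[0,1]$ with $\zeta=1$ for $r\leq\frac12$ and $\zeta=0$ for $r\geq1$. Then $\gamma\coloneqq\zeta\Gamma$ satisfies $|\gamma|\leq\eps$ and
\begin{align}\label{eq:gamma}
(D_t-\Lm)\gamma=R,\qquad|R|\lesssim K|\nabla u|\,\mathbf 1_{\{1/2\leq r\leq1\}},
\end{align}
where $R=\ur\zeta'\Gamma-2\zeta'\pr\Gamma-(\Lm\zeta)\Gamma$. Differentiating in $z$, we obtain for $\zeta J=-r^{-2}\pz\gamma$ the equation
\begin{align}\label{eq:J}
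(D_t-\Lp)(\zeta J)=\frac1r\{\gamma,U\}-\frac{\pz R}{r^2}.
\end{align}

Let $L_0\geq8$ be an absolute integer to be chosen in \S\ref{sec:proof}. Until then, implicit constants do not depend on it. For $j\geq0$, set
\begin{align*}
L\coloneqq L_0+\big\lceil\log(1+\eps^2\sqrt S)\big\rceil,\qquad a_j\coloneqq\eps^2e^{-2L-j},\qquad\beta_j\coloneqq\eps e^{-4L-j}.
\end{align*}
Thus
\begin{align}\label{eq:params}
\eps^2\leq e^L,\qquad a_j\sqrt S\leq e^{-L-j},\qquad\eps\beta_j=e^{-2L}a_j.
\end{align}
Let $\Omega_j$ be the remainder of $\Omega$ at the constant width $a_j$, and let $J_j$ be the remainder of $\zeta J$ at the width
\begin{align*}
\alpha_j\coloneqq\beta_j\big(2-\gamma^2/\eps^2\big)\in[\beta_j,2\beta_j].
\end{align*}
The concavity of $\alpha_j$ in $\gamma$ will provide an additional dissipative term. We write
\begin{align*}
\Omega_j=\Omega-r^{-2}\pz w_j,\qquad J_j=-r^{-2}\pz H_j,
\end{align*}
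where
\begin{align}\label{eq:H}
|w_j|\leq a_j,\qquad|H_j-\gamma|\leq2\beta_j,\qquad|H_j|\leq2\eps.
\end{align}
Note that $J_j=0$ for $r\geq1$. It also vanishes near the axis, where $|\gamma|\leq\beta_j$. As $j\to\infty$, $\Omega_j(r)\to\Omega(r)$ weakly in $L^2_z$, and hence strongly by Lemma~\ref{lem:1d}. By dominated convergence, $\Omega_j\to\Omega$ and $r\Omega_j\to r\Omega$ in $L^2$.

We sum over the widths with the norm
\begin{align*}
\tn{x_j}^2\coloneqq\sum_{j\geq0}e^{-2j/L}x_j^2.
\end{align*}
With the convention $x_j=0$ for $j<0$, we have $\tn{x_{j+n}}\leq e^{n/L}\tn{x_j}$ for every integer $n$. We will use
\begin{align}\label{eq:seq}
|x_i|\leq e^{i/L}\tn{x_j},\qquad\tn{1}\lesssim L^{1/2},\qquad\min_{0\leq i\leq L}|x_i|\lesssim L^{-1/2}\tn{x_j},
\end{align}
and
\begin{align}\label{eq:seq2}
\tn{\textstyle\sum_{i\leq j+L}x_i}\lesssim L\tn{x_j},\qquad\tn{\textstyle\sum_{i\geq j}e^{-(i-j)/2}x_i}\lesssim\tn{x_j}.
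\end{align}
The dissipation is measured by
\begin{align*}
X_j\coloneqq\|\nabla\Omega_j\|_2,\quad Y_j\coloneqq\|\nabla J_j\|_2,\quad X\coloneqq\tn{X_j},\quad Y\coloneqq\tn{Y_j},\quad G\coloneqq X+\|\nabla u\|_2.
\end{align*}
By Lemma~\ref{lem:energy}, $X$ and $Y$ belong to $L^2_{\mathrm{loc}}(0,1)$. In the rest of this section and in \S\ref{sec:terms}, we work at a time when both are finite and
\begin{align}\label{eq:boot}
\tn{\|\Omega_j\|_2}^2+\eps^2\tn{\|J_j\|_2}^2\leq e^S.
\end{align}

\subsection{The Hardy inequalities}
Define
\begin{align*}
\cT(g)\coloneqq\int|\pz g|\frac{dx}{r^4},\qquad V_j^2\coloneqq a_j\cT(\Omega_j),\qquad W_j^2\coloneqq\beta_j\cT(J_j).
\end{align*}
All of our Hardy inequalities come from the following comparison of two radii.

\begin{lemma}\label{lem:shift}
Let $g\in H^1$, and let $q=r^{-2}\pz h\in L^2$ with $|h|\leq m$. For every $\lambda\geq0$,
\begin{align*}
\int_0^\infty|\langle g(r),q(r)\rangle|\frac{dr}r\leq\lambda\|\pr g\|_2\|q/r\|_2+me^{-2\lambda}\cT(g).
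\end{align*}
\end{lemma}
\begin{proof}
Integrating by parts in $z$ in the term with $g(e^{-\lambda}r)$,
\begin{align}\label{eq:shift}
|\langle g(r),q(r)\rangle|\leq\|g(r)-g(e^{-\lambda}r)\|_{L^2_z}\|q(r)\|_{L^2_z}+\frac m{r^2}\|\pz g(e^{-\lambda}r)\|_{L^1_z}.
\end{align}
Now integrate against $dr/r$. The difference $g(r)-g(e^{-\lambda}r)$ has norm at most $\lambda\|\pr g\|_2$ in $L^2(dz\,dr/r)$, and the last term integrates to $me^{-2\lambda}\cT(g)$.
\end{proof}

\begin{lemma}\label{lem:hardy}
We have
\begin{align}
\|(\Omega_{j+1}-\Omega_j)/r\|_2&\lesssim V_{j+1},&\tn{V_j}&\lesssim X,\label{eq:hardyO}\\
\|(J_{j+1}-J_j)/r\|_2&\lesssim W_{j+1},&\tn{W_j}&\lesssim Y.\label{eq:hardyJ}
\end{align}
Moreover, the norms $h_j\coloneqq\|J_j/r\|_2$ satisfy
\begin{align}\label{eq:hardyJ2}
\tn{h_j}\lesssim LY.
\end{align}
\end{lemma}
\begin{proof}
Let $d_j=\Omega_{j+1}-\Omega_j=r^{-2}\pz(w_j-w_{j+1})$. Consecutive widths have ratio $e$, so \eqref{eq:contact} gives, at each radius,
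\begin{align*}
\langle\Omega_j,d_j\rangle\geq\frac{a_j}{2r^2}\|\pz\Omega_j\|_{L^1_z},\qquad\|d_j\|_{L^2_z}^2\leq\langle\Omega_{j+1},d_j\rangle\leq\frac{3a_j}{r^2}\|\pz\Omega_{j+1}\|_{L^1_z}.
\end{align*}
The second inequality is the first claim in \eqref{eq:hardyO}. The first inequality and Lemma~\ref{lem:shift}, with $\lambda=2$ and $m=3a_j$, give
\begin{align*}
\tfrac12V_j^2\leq CX_jV_{j+1}+3e^{-4}V_j^2.
\end{align*}
Summing in $j$ yields $\tn{V_j}\lesssim X$, provided $\tn{V_j}$ is finite.

To check this, let $V_{j,\delta}$ be defined like $V_j$ but with the integral restricted to $r>\delta$. Lemma~\ref{lem:1d} gives $a_jr^{-2}\|\pz\Omega_j(r)\|_{L^1_z}\leq\|\Omega(r)\|_{L^2_z}^2$, so $V_{j,\delta}$ is bounded in $j$. Integrating \eqref{eq:shift} over $r>\delta$ gives
\begin{align*}
V_{j,\delta}^2\lesssim X_jV_{j+1,\delta}+\sup_r\|\Omega(r)\|_{L^2_z}^2.
\end{align*}
Hence $\tn{V_{j,\delta}}$ is bounded as $\delta\to0$. The proof of \eqref{eq:hardyJ} is identical, since $\alpha_j-\alpha_{j+1}\geq\beta_j/2$ and $\alpha_j+\alpha_{j+1}\leq3\beta_j$.

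By \eqref{eq:seq}, some $i\leq L$ has $Y_i+W_i\lesssim L^{-1/2}Y$. Apply Lemma~\ref{lem:shift} with $g=q=J_i$, $m=2\eps$, and $\lambda=3L$. Since $\eps\leq e^{5L}\beta_i$, we get $h_i^2\leq3LY_ih_i+2W_i^2$. As $h_i<\infty$, this implies $h_i\lesssim L^{1/2}Y$. For every $j$, it follows that
\begin{align*}
h_j\lesssim L^{1/2}Y+\sum_{n\leq j+L}W_n,
\end{align*}
and \eqref{eq:seq}--\eqref{eq:seq2} give \eqref{eq:hardyJ2}.
\end{proof}

\subsection{Trace estimates for the velocity}
The trace inequality of \cite[Lemma~3.2]{P26} has the supremum in $r$ outside the integral. We need the stronger form \eqref{eq:trace}, which is due to Chang (see \cite[Lemma~3.3]{YZ26}), and we include a short proof.

\begin{lemma}\label{lem:trace}
For axisymmetric $\psi\in H^2(\R^3)$,
\begin{align}
\int_\R\sup_{r>0}|\nabla\psi|^2dz&\lesssim\|\nabla^2\psi\|_2^2,\label{eq:trace}\\
\int(r+r^{-1})\psi^4dx&\lesssim\|\psi\|_{H^1}^2\|\nabla\psi\|_2^2.\label{eq:L4}
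\end{align}
\end{lemma}
\begin{proof}
We may assume $\psi\in C_c^\infty$. Recall that $|\pr\psi|/r\leq|\nabla^2\psi|$, and that
\begin{align}\label{eq:agmon}
\int\sup_rh^2\,dz\leq2\|h/r\|_2\|\pr h\|_2
\end{align}
if $h\to0$ as $r\to\infty$. This settles \eqref{eq:trace} for $\pr\psi$. The trace $\tau=\pz\psi(0,\cdot)$ satisfies $\|\tau\|_{L^2_z}^2=2\iint\pz^2\psi\,\pr\psi\,dr\,dz\lesssim\|\nabla^2\psi\|_2^2$. Let $Q_r=e^{-r|\pz|}$ be the Poisson semigroup in $z$, and put
\begin{align*}
h(r)\coloneqq\pz\psi(r)-Q_r\tau=(1-Q_r)\pz\psi(r)+Q_r\pz\big(\psi(r)-\psi(0)\big).
\end{align*}
Plancherel's theorem and the one-dimensional Hardy inequality give
\begin{align*}
\|h/r\|_2\leq\|\pz^2\psi\|_2+\|\pr\psi/r\|_2,\qquad\|\pr h\|_2\leq\|\pr\pz\psi\|_2+\|\tau\|_{L^2_z}.
\end{align*}
Now \eqref{eq:agmon} and $\sup_r|Q_r\tau|\leq\mathcal M\tau$ prove \eqref{eq:trace}. For \eqref{eq:L4}, use
\begin{gather*}
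\int r\psi^4dx\leq\int\sup_z(r\psi^2)\,dr\int\sup_r(r\psi^2)\,dz\leq4\|\psi\|_2^2\|\nabla\psi\|_2^2,\\
\int r^{-1}\psi^4dx=-4\int\psi^3\pr\psi\,dx\leq4\|\psi\|_6^3\|\nabla\psi\|_2\lesssim\|\nabla\psi\|_2^4.\qedhere
\end{gather*}
\end{proof}

We next split $U$ into a part controlled by $\Omega_i$ and a part which is small in a critical sense. Let
\begin{align*}
U_i\coloneqq\cU\Omega_i,\qquad\varrho_i\coloneqq a_i^3e^{-S}.
\end{align*}
Choose smooth cutoffs $\eta_i(r)\in[0,1]$, equal to $1$ on $[\varrho_i,\varrho_i^{-1}]$ and supported in $[\varrho_i/2,2\varrho_i^{-1}]$, with $|r\eta_i'|\lesssim1$. Set
\begin{align*}
\Xi_i\coloneqq|U-\eta_iU_i|+|r\eta_i'U_i|.
\end{align*}

\begin{lemma}\label{lem:split}
We have
\begin{align}\label{eq:sharp}
\|\eta_i\nabla U_i/r\|_2\lesssim\big(S+\log a_i^{-1}\big)^{1/2}X_i.
\end{align}
There are functions $Z_i\geq0$ and numbers $G_i\geq0$ such that
\begin{align}\label{eq:flat}
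\Xi_i+|U-U_i|\lesssim\frac{a_i}{r^2}+Z_i,\qquad\|Z_i\|_4^2\leq a_iG_i,\qquad\tn{G_i}\lesssim G.
\end{align}
\end{lemma}
\begin{proof}
The first bound follows from \eqref{eq:trace} and \eqref{eq:elliptic}, since $\int\eta_i^2\,dr/r\lesssim\log\varrho_i^{-1}$. Next, $U-U_i=\sum_{n\geq i}\cU(\Omega_{n+1}-\Omega_n)$ in $L^2$. Applying Lemma~\ref{lem:primitive} to each term, we obtain $|U-U_i|\lesssim a_i/r^2+Z_i'$, where
\begin{align*}
\|Z_i'\|_4^2\lesssim\Big(\sum_{n\geq i}(a_nX_n)^{1/2}\Big)^2\lesssim a_i\sum_{n\geq i}e^{-(n-i)/2}X_n.
\end{align*}
The rest of $\Xi_i$ is bounded by a multiple of $Z_i''\coloneqq|U_i|\mathbf 1_{\{r\notin[\varrho_i,\varrho_i^{-1}]\}}$. By \eqref{eq:elliptic}, $\|U_i\|_{H^1}\lesssim\|\nabla u\|_2+X_i$. Hence \eqref{eq:L4} and \eqref{eq:boot} give
\begin{align}\label{eq:UL4}
\int(r+r^{-1})U_i^4dx\lesssim(\|\nabla u\|_2+X_i)^2\|\Omega_i\|_2^2\lesssim e^{4i/L}e^SG^2.
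\end{align}
Therefore $\|Z_i''\|_4^2\lesssim a_i^{3/2}e^{2i/L}G\leq a_ie^{-L/2}G$. Take $Z_i=Z_i'+Z_i''$ and use \eqref{eq:seq}--\eqref{eq:seq2}.
\end{proof}

\subsection{The inner core}
The second hypothesis in \eqref{eq:hyp} says nothing about $r<e^{-S}$. The next estimate covers that region. It is a variant of \cite[Lemma~2.3]{P26} in which $J$ is replaced by its remainders.

\begin{lemma}\label{lem:core}
We have
\begin{align*}
\sigma^2\coloneqq\int_0^{2e^{-S}}\|\gamma(r)\|_{L^\infty_z}^2\frac{dr}r\lesssim\beta_0^2+e^{-S}\|\gamma/r\|_2\tn{\|J_j\|_2}.
\end{align*}
\end{lemma}
\begin{proof}
By \eqref{eq:H}, $|\gamma(r,z)|\leq|\gamma(r,z')|+4\beta_j+r^2|z-z'|^{1/2}\|J_j(r)\|_{L^2_z}$. Averaging over $z'\in(z,z+s)$ and optimizing in $s$ gives
\begin{align*}
\|\gamma(r)\|_{L^\infty_z}^2\lesssim\beta_j^2+r^2\|\gamma(r)\|_{L^2_z}\|J_j(r)\|_{L^2_z}.
\end{align*}
Use this on the annulus $2e^{-S-j-1}<r\leq2e^{-S-j}$. By Cauchy--Schwarz, that annulus contributes at most $C(\beta_j^2+e^{-S-j}\|\gamma/r\|_2\|J_j\|_2)$. Now sum in $j$.
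\end{proof}

\section{The source, transport, and stretching terms}\label{sec:terms}

Applied to $\Omega_j$, Lemma~\ref{lem:energy} reads
\begin{align}\label{eq:EO}
\frac12\frac d{dt}\|\Omega_j\|_2^2+X_j^2\leq T_{0,j}+T_{1,j},
\end{align}
where
\begin{align*}
T_{0,j}\coloneqq\int(\Omega-\Omega_j)\,\ur\,\pr\Omega_j\,dx,\qquad T_{1,j}\coloneqq\int\Omega_j\frac{\pz(\Gamma^2)}{r^4}dx.
\end{align*}
For $J_j$, we use \eqref{eq:J} together with
\begin{gather*}
(D_t-\Lm)\alpha_j=2\beta_j\eps^{-2}\big(|\nabla\gamma|^2-\gamma R\big),\\
\iint J_j\{\gamma,U\}\,dr\,dz=\iint U\big(\pz\gamma\,\pr J_j-\pr\gamma\,\pz J_j\big)dr\,dz.
\end{gather*}
The two terms containing $R$ are at most $C\|R/r^2\|_2Y_j$. So by \eqref{eq:gamma},
\begin{align}\label{eq:EJ}
\frac12\frac d{dt}\|J_j\|_2^2+Y_j^2\leq T_{2,j}+CK\|\nabla u\|_2Y_j,\qquad T_{2,j}\coloneqq B_j(U)-\mathcal C_j,
\end{align}
where
\begin{align*}
B_j(\phi)&\coloneqq\iint\phi\big(\pz H_j\,\pr J_j-\pr\gamma\,\pz J_j+\pr\alpha_j\,|\pz J_j|\big)dr\,dz,\\
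\mathcal C_j&\coloneqq\frac{2\beta_j}{\eps^2}\int|\nabla\gamma|^2|\pz J_j|\frac{dx}{r^2}.
\end{align*}
If $\phi\in H^1$ is supported in a compact range of $r>0$, then Lemma~\ref{lem:identity}, applied to $w=H_j-\gamma$, gives
\begin{align}\label{eq:Bj}
B_j(\phi)=\iint H_j\{\phi,J_j\}\,dr\,dz.
\end{align}

\begin{lemma}[Transport]\label{lem:T0}
We have $\sum_je^{-2j/L}|T_{0,j}|\lesssim e^{-L/2}G^2$.
\end{lemma}
\begin{proof}
Write $\Omega-\Omega_j=\sum_{i\geq j}d_i$, where $d_i=\Omega_{i+1}-\Omega_i$. In the term with $d_i$, split $U$ as $\eta_iU_i+(U-\eta_iU_i)$. By \eqref{eq:nested}, Lemma~\ref{lem:identity} applies to $g=\Omega_j$ with both $w_i$ and $w_{i+1}$. Hence
\begin{align*}
\int d_i\,r\eta_iU_i\,\pr\Omega_j\,dx=\iint(w_i-w_{i+1})\big(\eta_i\{U_i,\Omega_j\}+\eta_i'U_i\,\pz\Omega_j\big)dr\,dz.
\end{align*}
It follows that
\begin{align*}
\Big|\int d_i\,\ur\pr\Omega_j\,dx\Big|\lesssim a_i\|\eta_i\nabla U_i/r\|_2X_j+\int\frac{a_i\Xi_i}{r^2}|\pz\Omega_j|\,dx+\int r\,\Xi_i|d_i||\pr\Omega_j|\,dx.
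\end{align*}
By \eqref{eq:sharp} and \eqref{eq:params}, the first term is $\lesssim e^{-(L+i)/2}X_iX_j$. In the second, \eqref{eq:flat} gives $a_i\Xi_i/r^2\lesssim a_i^2/r^4+Z_i^2$, so it is $\lesssim a_i(V_j^2+G_iX_j)$. By \eqref{eq:hardyO} and Lemma~\ref{lem:primitive}, the third is bounded by a multiple of
\begin{align*}
\big(a_i\|d_i/r\|_2+\|Z_i\|_4\|rd_i\|_4\big)X_j\lesssim a_i\big(V_{i+1}+G_i+X_i+X_{i+1}\big)X_j.
\end{align*}
Each of $X_j$, $V_j$, $X_i$, $X_{i+1}$, $V_{i+1}$, and $G_i$ is $\lesssim e^{i/L}G$. Since $L\geq8$, the total is $\lesssim e^{-L/2-i/4}G^2$. Sum over $i\geq j\geq0$.
\end{proof}

\begin{lemma}[Source]\label{lem:T1}
We have
\begin{align*}
\sum_je^{-2j/L}|T_{1,j}|\lesssim\eps L^2XY+e^{-L}X^2+KL^{1/2}\|\nabla u\|_2X.
\end{align*}
\end{lemma}
\begin{proof}
As in \cite{LLZ26}, we replace the circulation by $H_j$, writing
\begin{align*}
\Gamma^2=(\Gamma^2-\gamma^2)+(\gamma^2-H_j^2)+H_j^2.
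\end{align*}
In the first two parts we integrate by parts in $z$. Since $|\Gamma^2-\gamma^2|/r^4\lesssim M|\nabla u|$, the first contributes $\lesssim K\|\nabla u\|_2X_j$ to $T_{1,j}$. Since $|\gamma^2-H_j^2|\leq6\eps\beta_j=6e^{-2L}a_j$, the second contributes at most $6e^{-2L}V_j^2$.

The third part equals $\int\langle\Omega_j,q_j\rangle\,dr/r$, where $q_j=r^{-2}\pz(H_j^2)=-2H_jJ_j$. Thus $\|q_j/r\|_2\leq4\eps h_j$. Choose $i\leq L$ with $X_i+V_i\lesssim L^{-1/2}X$. Apply Lemma~\ref{lem:shift} to $\Omega_i$ and $q_j$, with $m=4\eps^2$ and $\lambda=2L$, and note that $\eps^2\leq e^{3L}a_i$. Estimating $\Omega_j-\Omega_i$ by \eqref{eq:hardyO}, we find
\begin{align*}
\Big|\int\langle\Omega_j,q_j\rangle\frac{dr}r\Big|\lesssim\eps h_j\Big(L^{1/2}X+\sum_{n\leq j+L}V_n\Big)+e^{-L}L^{-1}X^2.
\end{align*}
The sequence in parentheses has norm $\lesssim LX$, and $\tn{h_j}\lesssim LY$. The lemma follows on summing.
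\end{proof}

\begin{lemma}[Stretching]\label{lem:T2}
With $\sigma$ as in Lemma~\ref{lem:core},
\begin{align*}
\sum_je^{-2j/L}T_{2,j}\leq C(\Sigma+\sigma)LXY+Ce^{-L}\big(\eps^{-2}G^2+Y^2\big).
\end{align*}
\end{lemma}
\begin{proof}
We split the velocity at the smaller width $a_i$, where $i=j+6L$. By \eqref{eq:params},
\begin{align}\label{eq:gap}
\frac{\eps a_i}{\beta_j}\leq e^{-3L},\qquad\frac{\eps^3a_i}{\beta_j}\leq e^{-2L},\qquad\eps^2a_i\leq e^{-6L},\qquad a_i\leq e^{-7L}.
\end{align}
By \eqref{eq:Bj}, $B_j(U)=I_1+I_2+I_3+B_j(U-\eta_iU_i)$, where
\begin{gather}
I_1\coloneqq\iint\eta_i\gamma\,\{U_i,J_j\}\,dr\,dz,\label{eq:main-stretch}\\
I_2\coloneqq\iint\eta_i(H_j-\gamma)\{U_i,J_j\}\,dr\,dz,\qquad I_3\coloneqq\iint H_j\eta_i'U_i\,\pz J_j\,dr\,dz.\notag
\end{gather}

We begin with the main term $I_1$. Fix $z$. By \eqref{eq:hyp}, there is a function $\psi$ on $[e^{-S},1]$ for which the expression defining $\|\Gamma\|_{[e^{-S},1]}$ is at most $2\Sigma$. Let $\xi(r)$ increase smoothly from $0$ to $1$ on $[e^{-S},2e^{-S}]$, with $|r\xi'|\lesssim1$. Put $\phi_2=\xi\zeta\psi$ and $\phi_1=\eta_i\gamma-\phi_2$. Since $\eta_i=1$ on $[e^{-S},1]$, we have $\phi_1=\xi\zeta(\Gamma-\psi)+(1-\xi)\eta_i\gamma$. Hence
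\begin{align*}
\|\phi_1\|_{L^2(dr/r)}+\|r\phi_2'\|_{L^2(dr/r)}+\|\phi_2\|_{L^\infty}\lesssim\Sigma+\sigma.
\end{align*}
In the part with $\phi_2$, integrate by parts in $r$:
\begin{align*}
\int\phi_2\{U_i,J_j\}\,dr=\int\big(\phi_2\,\pr U_i\,\pz J_j+\phi_2'\,\pz U_i\,J_j+\phi_2\,\pr\pz U_i\,J_j\big)dr.
\end{align*}
Cauchy--Schwarz in $r$, with norms taken in $L^2(r\,dr)$ at the given $z$, now yields
\begin{align*}
\Big|\int\eta_i\gamma\,\{U_i,J_j\}\,dr\Big|\lesssim(\Sigma+\sigma)\Big(\sup_r|\nabla U_i|+\|\nabla^2U_i\|\Big)\big(\|\nabla J_j\|+\|J_j/r\|\big).
\end{align*}
Integrating in $z$ and using \eqref{eq:trace} and \eqref{eq:elliptic}, we conclude that
\begin{align}\label{eq:I1}
|I_1|\lesssim(\Sigma+\sigma)X_i(Y_j+h_j).
\end{align}

The other terms are exponentially small in $L$. Since $\log a_i^{-1}=\log a_j^{-1}+6L$, the bounds \eqref{eq:sharp} and \eqref{eq:params} give
\begin{align}\label{eq:I2}
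|I_2|\lesssim\beta_j\big(S+\log a_i^{-1}\big)^{1/2}X_iY_j\lesssim e^{-2L}\eps^{-1}X_iY_j.
\end{align}
Define
\begin{align*}
N_j\coloneqq\frac{\eps^2}{\beta_j}\int\Xi_i^2|\pz J_j|\,dx.
\end{align*}
By \eqref{eq:flat} and \eqref{eq:gap},
\begin{align}\label{eq:N}
N_j\lesssim\frac{\eps^2a_i^2}{\beta_j^2}W_j^2+\frac{\eps^2a_i}{\beta_j}G_iY_j\leq e^{-2L}\big(W_j^2+\eps^{-1}G_iY_j\big).
\end{align}
Young's inequality gives
\begin{align}\label{eq:I3}
|I_3|\leq\int\frac{2\eps\,\Xi_i}{r^2}|\pz J_j|\,dx\leq e^{-L}W_j^2+e^LN_j.
\end{align}
Finally, $\pz H_j=-r^2J_j$ and $|\pr\alpha_j|\leq|\pr\gamma|$, so
\begin{align*}
|B_j(U-\eta_iU_i)|\leq\int r\,\Xi_i|J_j||\pr J_j|\,dx+2\int\Xi_i\frac{|\pr\gamma|}r|\pz J_j|\,dx.
\end{align*}
The last term is at most $\mathcal C_j+N_j$ by Young's inequality. This is where the variable width is used. Lemma~\ref{lem:primitive} gives $\|rJ_j\|_4^2\lesssim\eps Y_j$, so the first term is bounded by a multiple of
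\begin{align}\label{eq:I4}
\big(a_ih_j+(\eps a_iG_iY_j)^{1/2}\big)Y_j\leq e^{-3L}\big(h_j+\eps^{-1}G_i+Y_j\big)Y_j.
\end{align}
The term $\mathcal C_j$ cancels in $T_{2,j}$. Now sum \eqref{eq:I1}--\eqref{eq:I4} with the weights $e^{-2j/L}$, using Lemma~\ref{lem:hardy} and the bound $\tn{X_{j+6L}}+\tn{G_{j+6L}}\lesssim G$. In the main term, use $\tn{X_{j+6L}}\lesssim X$.
\end{proof}

\section{Main regularity proofs}\label{sec:proof}

\subsection{The energy argument}
We keep the normalization $r_0=T=1$ of \S\ref{sec:ineq}, so that $\int_0^1\|\nabla u\|_2^2\,dt\leq K$.

\begin{proposition}\label{prop:energy}
The absolute constants $L_0$, $c_0$, and $C_0$ can be chosen, with $L_0$ as large as we please, so that the hypotheses of Theorem~\ref{thm:quant} imply the following. For some $t_0\in(0,1)$, the bound \eqref{eq:boot} holds on $[t_0,1)$, and $\int_{t_0}^1G^2dt<\infty$.
\end{proposition}
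\begin{proof}
We first select $t_0$. There is $t_1\in(0,\frac12)$ with $\|\nabla u(t_1)\|_2^2\leq2K$. The usual enstrophy inequality $\frac d{dt}\|\nabla u\|_2^2+\|\nabla^2u\|_2^2\lesssim\|\nabla u\|_2^6$, applied on $[t_1,t_1+cK^{-2}]$, provides $t_0<1$ with
\begin{align}\label{eq:t0}
\|\nabla u(t_0)\|_2^2\lesssim K,\qquad\|\nabla^2u(t_0)\|_2^2\lesssim K^3.
\end{align}

Next, \eqref{eq:gamma} can be written as $(D_t+U-\Delta+r^{-2})(\gamma/r)=R/r$. Together with \eqref{eq:pointwise}, this gives $\frac d{dt}\|\gamma/r\|_2^2\lesssim K\|\nabla u\|_2^2$. Since $\|\gamma(t_0)/r\|_2\lesssim\|\nabla u(t_0)\|_2$, we have $\|\gamma/r\|_2\lesssim K$ on $[t_0,1)$. Whenever \eqref{eq:boot} holds, Lemma~\ref{lem:core} and the bound $\eps\leq K$ therefore give
\begin{align}\label{eq:sigma}
\eps\sigma\lesssim e^{-3L}+Ke^{-S/4}.
\end{align}

Let $C_1\geq1$ be an absolute constant dominating those in Lemmas~\ref{lem:T0}--\ref{lem:T2}. Set $\mu\coloneqq16C_1^2L^4$ and
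\begin{align*}
A(t)\coloneqq\tn{\|\Omega_j\|_2}^2+\mu\eps^2\tn{\|J_j\|_2}^2,\qquad\mathcal D^2\coloneqq X^2+\mu\eps^2Y^2.
\end{align*}
The function $A$ is continuous, and $A\leq e^S$ implies \eqref{eq:boot}. Add \eqref{eq:EO} to $\mu\eps^2$ times \eqref{eq:EJ}, and sum with the weights $e^{-2j/L}$. Since $\sqrt\mu\,\eps XY\leq\frac12\mathcal D^2$, the two main terms obey
\begin{align*}
C_1\eps L^2XY\leq\tfrac18\mathcal D^2,\qquad C_1\mu\eps^2(\Sigma+\sigma)LXY\leq2C_1^2\,\eps(\Sigma+\sigma)L^3\,\mathcal D^2.
\end{align*}
As long as $A\leq e^S$, we obtain from Lemmas~\ref{lem:T0}--\ref{lem:T2} and \eqref{eq:sigma}
\begin{align}\label{eq:ode}
\frac12\frac{dA}{dt}+\frac34\mathcal D^2\leq C\big(L^4e^{-L/2}+\eps\Sigma L^3+KL^3e^{-S/4}\big)\mathcal D^2+C(KL)^C\|\nabla u\|_2^2,
\end{align}
in the integrated sense. Here $C$ does not depend on $L_0$.

We now fix the constants. Take $L_0$ so large that $CL^4e^{-L/2}\leq\frac1{12}$ for all $L\geq L_0$. With $L_0$ fixed, $L\lesssim\log(2+\eps^4S)$. So \eqref{eq:small} gives $C\eps\Sigma L^3\leq\frac1{12}$ when $c_0$ is small. Also $L\lesssim S$, because $\eps\leq K\leq e^S$. As $S\geq C_0\log K$, any fixed polynomial in $K$ and $L$ is at most $e^{S/8}$ when $C_0$ is large. In particular, we may assume $CKL^3e^{-S/4}\leq\frac1{12}$.

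The dissipation is locally integrable in time, so it can be absorbed in \eqref{eq:ode}. By \eqref{eq:t0}, \eqref{eq:pointwise}, and Lemma~\ref{lem:1d}, $A(t_0)$ is bounded by a polynomial in $K$ and $L$. After enlarging $C_0$, we conclude that
\begin{align*}
A(t)+\int_{t_0}^t\mathcal D^2\,ds\leq C(KL)^C\leq\tfrac12e^S
\end{align*}
whenever $A\leq e^S$ on $[t_0,t]$. By continuity, this holds for every $t<1$.
\end{proof}

\subsection{Proof of theorems}

\begin{proof}[Proof of Theorem~\ref{thm:quant}]
Apply Proposition~\ref{prop:energy}. On $(t_0,1)$, \eqref{eq:flat} with $i=0$ gives
\begin{align*}
|U|\leq\frac{Ca_0}{r^2}+CZ_0+|\cU\Omega_0|,
\end{align*}
where $\Omega_0$ is the remainder of $\Omega$ at width $a_0$. By \eqref{eq:flat} and \eqref{eq:UL4}, the $L^4$ norms of the last two terms satisfy $\|Z_0\|_4^4+\|\cU\Omega_0\|_4^4\lesssim e^SG^2$, which is integrable in time. Since $a_0\leq e^{-L_0}$, we have $Ca_0\leq\frac14$ for large $L_0$. Lemma~\ref{lem:cont} gives $T<T_*$.
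\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
We may assume $M>0$. Suppose that $T_*<\infty$. Take $T=T_*$, let $r_0$ be small, and put $\ell_0=\log r_0^{-1}$. The energy equality gives $\cR\leq\|u_0\|_2^2/r_0$, so $S=2C_0\ell_0$ satisfies \eqref{eq:S}. The interval $I=[e^{-S}r_0,r_0]$ is covered by a bounded number of intervals $[r^2,r]$ with $r\leq r_0$ and $\log r^{-1}\sim\ell_0$. For any fixed bound on $\eps$, we have
\begin{align*}
\log(2+\eps^4S)\leq2\log\ell_0
\end{align*}
once $r_0$ is small. We now verify \eqref{eq:small} in each case, which contradicts $T=T_*$.

In case (i), take $\eps=\Lambda\ell_0^{-k}$. By \eqref{eq:norms}, we may take $\Sigma=C(\Lambda,m)(\ell_0^{-k}+\ell_0^{m/2})$. Since $k>0$ and $m<2k$, we have $\eps\Sigma(\log\ell_0)^3\to0$ as $r_0\to0$.

In case (ii), take $\eps=c_*(\log\ell_0)^{-3/2}$. The formula $\overline\Gamma(r)=\int_0^1\Gamma(sr)\,ds$ shows that the radial variation of $\overline\Gamma$ on $(0,r_0)$ is at most that of $\Gamma$. As $\Gamma-\overline\Gamma=r\pr\overline\Gamma$, any circulation with $|\Gamma|\leq\eps$ on $(0,r_0)$ satisfies
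\begin{align}\label{eq:BV}
\int_0^{r_0}|\Gamma-\overline\Gamma|^2\frac{dr}r\leq2\eps\int_0^{r_0}|\pr\Gamma|\,dr=2\eps\int_0^{r_0}|\omega^z|\,r\,dr.
\end{align}
Under (ii), $\Gamma$ is monotone in $r$ and vanishes on the axis, so the right side is at most $2\eps^2$. Thus $\Sigma=3\eps$ is admissible, and the left side of \eqref{eq:small} is at most $24c_*^2$.

In case (iii), take $\eps=M$. By \eqref{eq:norms}, we may take $\Sigma=Cc_*^{1/2}M^{-1}(\log\ell_0)^{-3}$, and the left side of \eqref{eq:small} is at most $Cc_*^{1/2}$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:data}]
Again assume $M>0$ and $T_*<\infty$. The hypothesis is scale-invariant, so we may take $T_*=1$. We bound $\cR$ by splitting the data, in the manner of Calder\'on \cite{Cal90}.

Let $B=\|u_0\|_{\dot H^{1/2}}$ and $\lambda=(1+B)^{-1}$. Let $v$ be the time-independent part of $u_0$ with frequencies at most $\lambda$. Then
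\begin{align*}
\|v\|_{W^{1,\infty}}\lesssim\lambda B\leq1,\qquad\|\nabla v\|_2^2\lesssim\lambda B^2,\qquad\|u_0-v\|_2^2\lesssim\lambda^{-1}B^2.
\end{align*}
Testing \eqref{eq:nse} with $u-v$ gives
\begin{align*}
\frac12\frac d{dt}\|u-v\|_2^2+\|\nabla u\|_2^2=\int\nabla u:\nabla v\,dx-\int(u\cdot\nabla v)\cdot(u-v)\,dx.
\end{align*}
Writing $u=(u-v)+v$ in the last term, we obtain
\begin{align*}
\frac d{dt}\|u-v\|_2^2+\|\nabla u\|_2^2\lesssim\|u-v\|_2^2+\|\nabla v\|_2^2.
\end{align*}
By Gr\"onwall's inequality, $\int_0^1\|\nabla u\|_2^2\,dt\lesssim(1+B)^3$.

Now apply Theorem~\ref{thm:quant} with $T=r_0=1$. Since $M\leq1$ for small $c_*$, condition \eqref{eq:S} holds with $S=C\log(2+B)$. By the maximum principle, \eqref{eq:hyp} holds with $\eps=M$ and $\Sigma=M\sqrt S$. Finally, $M^4S\leq Cc_*^4$, so \eqref{eq:small} holds when $c_*$ is small. Hence $T_*>1$, a contradiction.
\end{proof}

\end{document}
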